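# Calderón–Zygmund estimates for the linearized Monge–Ampère equation in the full range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known global $W^{2,p}$ estimates for the linearized Monge–Ampère equation $L_\phi u=f$ require $f\in L^q$ with $q>\max\{n,p\}$ and a $C^3$ boundary. We prove them for all $1<p<q<\infty$, on uniformly convex $C^2$ domains, when $\det D^2\phi$ has small mean oscillation on small sections. We also reach the endpoint $p=q$, both in an affine invariant form and with an optimal weight. When $\det D^2\phi$ is only bounded between positive constants, we show that the sharp universal integrability exponent of $D^2u$ is $2/3$. This answers a question of Le and Nguyen in the negative.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex domain. Let $\phi\in C(\overline\Omega)$ be the convex Aleksandrov solution of
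$$\det D^2\phi=g\ \text{ in }\Omega,\qquad \phi=0\ \text{ on }\partial\Omega,\qquad 0<\lambda\le g\le\Lambda. \tag{1.1}$$
With $\Phi=g\,(D^2\phi)^{-1}$ the cofactor matrix of $D^2\phi$, we study
$$L_\phi u:=\operatorname{tr}(\Phi D^2u)=f\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega. \tag{1.2}$$
This operator need not be uniformly elliptic, even when $g$ is continuous.

Let $\ell_x$ be the tangent plane of $\phi$ at $x\in\overline\Omega$ (see Section 2 for boundary points). The section with center $x$ and height $t$ is $S(x,t)=\{y\in\overline\Omega:\phi(y)-\ell_x(y)<t\}$. Writing $g_S$ for the mean of $g$ over $S$, put
$$[g]_{t_0}=\sup\Big\{\frac1{|S|}\int_S|g-g_S| \;:\; S=S(x,t),\ x\in\overline\Omega,\ t\le t_0\Big\}.$$

### Previous results

Building on the interior estimates of Gutiérrez and Nguyen [GN], Le and Nguyen [LN2, Theorems 1.1 and 1.2] proved
$$\|u\|_{W^{2,p}(\Omega)}\le C\big(\|f\|_{L^q(\Omega)}+\|\varphi\|_{W^{2,s}(\Omega)}\big),\qquad \max\{n,p\}<q<s.$$
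They assume that $\Omega$ is uniformly convex and $C^3$, and that $g$ is continuous (or close to $1$, with $\varphi=0$). Tang and Zhang [TZ, Theorems 2 and 3] extended this to $g$ with small or vanishing mean oscillation on sections, with the same exponents and domains. To my knowledge this is the best previous result. First derivative estimates are known for $q>n/2$ [LN3]; see also [Cu].

When $g$ satisfies only the bounds in (1.1), it is known that $D^2u\in L^\delta$ for $f\in L^n$ and some small $\delta$. The interior estimate is due to Gutiérrez and Tournier [GT]. The global one, with $\delta<1/2$, is in [LN2, §3.2]. For convex $u$ and bounded $f$, Le and Nguyen proved a $W^{2,1+\varepsilon}$ estimate and asked whether convexity can be removed [LN2, §3.5]. In the plane, interior $C^{1,\alpha}$ estimates for $f=0$ were recently obtained by Wang and Zhou [WZ].

### New results

We write $|\cdot|$ for the Hilbert–Schmidt norm of a matrix and $\|\cdot\|$ for the operator norm. The affine invariant size of the Hessian is
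$$|D^2u|_\phi=\big|(D^2\phi)^{-1/2}\,D^2u\,(D^2\phi)^{-1/2}\big|.$$

**Theorem 1.** *Let $\partial\Omega$ be $C^2$ with positive principal curvatures, and let $1<p<q<\infty$. There is $\varepsilon=\varepsilon(n,\lambda,\Lambda,p,q,\Omega)>0$ with the following property. Suppose that $\phi$ solves (1.1) and $[g]_{t_0}\le\varepsilon$ for some $t_0>0$.*

*Then, for all $f\in L^q(\Omega)$ and $\varphi\in W^{2,q}(\Omega)$, there is a unique $u\in W^{2,p}(\Omega)$ with $L_\phi u=f$ a.e. and $u-\varphi\in W^{1,p}_0(\Omega)$. It satisfies*
$$\|u\|_{W^{2,p}(\Omega)}\le C\big(\|f\|_{L^q(\Omega)}+\|\varphi\|_{W^{2,q}(\Omega)}\big). \tag{1.3}$$
*If $\varphi=0$, it also satisfies the endpoint estimates*
$$\int_\Omega|D^2u|_\phi^q\le C\int_\Omega|f|^q, \tag{1.4}$$
$$\int_\Omega|D^2u|^q\le C\int_\Omega\|D^2\phi\|^q\,|f|^q. \tag{1.5}$$
*Here $C$ depends only on $n,\lambda,\Lambda,p,q,\Omega,t_0$.*

The hypothesis on $g$ holds if $|g-1|\le\varepsilon/2$. Since sections shrink uniformly as $t\to0$, it also holds, for all $p<q$, if $g\in C(\overline\Omega)$ or if $g$ is in the VMO class of [TZ]. When $q>n$ we may take $p>n$. The Aleksandrov–Bakelman–Pucci (ABP) estimate then identifies $u$ with the solution in $C(\overline\Omega)\cap W^{2,n}_{loc}(\Omega)$.

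Thus Theorem 1 contains the global $W^{2,p}$ theorems of [LN2] and [TZ]. It removes the condition $q>n$, lowers $C^3$ to $C^2$, and adds the endpoint estimates. (For $q>n$, $g$ near $1$ and $\partial\Omega\in C^3$, estimate (1.4) is implicit in the proof in [LN2].) Section 7 shows that the weight in (1.5) is the smallest possible up to a constant, and that (1.3) fails for $p=q$ even when $g$ is continuous.

The next two theorems make no assumption on the oscillation of $g$.

**Theorem 2.** *Let $\Omega$ be any bounded convex domain, and let $\phi\in C^2(\Omega)$ be convex with $g=\det D^2\phi\ge\lambda>0$. Let $u\in C(\overline\Omega)\cap W^{2,n}_{loc}(\Omega)$ solve (1.2) with $\varphi=0$ and $f\in L^n(\Omega)$. Then*
$$\int_\Omega g\,|D^2u|_\phi^2\le\int_\Omega \frac{f^2}{g}. \tag{1.6}$$
*If $\phi$ is Lipschitz, then $\|D^2u\|_{L^{2/3}}\le\lambda^{-1}\operatorname{Lip}(\phi)\,\mathcal H^{n-1}(\partial\Omega)\,\|f\|_{L^2}$. If (1.1) holds and $\Omega$ is uniformly convex and $C^3$, then*
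$$\|D^2u\|_{L^{2/3+\delta}(\Omega)}\le C\|f\|_{L^2(\Omega)}$$
*with $\delta,C>0$ depending only on $n,\lambda,\Lambda,\Omega$.*

**Theorem 3.** *Let $n\ge2$ and $p>2/3$. There are $\Lambda=\Lambda(p)$ and $\phi,u\in C^\infty(B_1)\cap C(\overline{B_1})$, both zero on $\partial B_1$, such that $\phi$ is convex and*
$$\Lambda^{-1}\le\det D^2\phi\le\Lambda,\qquad L_\phi u\in C(\overline{B_1}),\qquad D^2u\notin L^p(B_1).$$

Taking $p=1$ shows that convexity cannot be removed from the $W^{2,1+\varepsilon}$ estimate of [LN2]. Also, $D^2\phi\in L^1$ and $|D^2u|_\phi\in L^q$ together imply $D^2u\in L^{q/(q+1)}$. So without an oscillation hypothesis, (1.4) holds for $q=2$ and fails for every $q>2$.

### Method

The earlier proofs use touching quasi-paraboloids and the ABP estimate, which is where $q>n$ comes from. We instead show that $D^2\phi$ has small mean oscillation in an affine invariant metric on positive matrices. We then freeze the coefficients on each section.

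The real-variable tools are the John–Strömberg argument [St] and the approximation method of Caffarelli and Peral [CP]. A related logarithmic BMO condition on matrix weights was used on Euclidean balls in [BDGP]. Inequality (1.6) is an analogue of the Miranda–Talenti inequality [Ta], akin to the Reilly-type formulas of convex geometry [KM]. Theorem 3 uses laminates, in the tradition of [CFM, AFS]; see [LST] for a recent application to nondivergence equations.

## 2. Preliminaries

In Sections 2, 3, 5 and 6, $\Omega$ is as in Theorem 1 and $\phi$ solves (1.1). Constants depending only on $n,\lambda,\Lambda,\Omega$ are called *structural*, and $\simeq$ means comparable up to such constants. We write
$$\langle F\rangle_{r,S}=\Big(\frac1{|S|}\int_S|F|^r\Big)^{1/r},\qquad aS=S(x,at)\ \text{ for }S=S(x,t).$$

### Matrices

For positive definite $A,B$ and symmetric $H$, let
$$|H|_A=|A^{-1/2}HA^{-1/2}|,\qquad d(A,B)=\min\{s\ge0: e^{-s}B\le A\le e^sB\}.$$
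Then $d$ is a metric. Both quantities are unchanged when all matrices undergo the same congruence. We have $|H|\le\|A\||H|_A$ and $|H|_A\le\|A^{-1}\||H|$. The eigenvalues of $B^{1/2}A^{-1}B^{1/2}$ lie between $e^{-d(A,B)}$ and $e^{d(A,B)}$, so
$$|H|_A\le e^{d(A,B)}|H|_B,\qquad \big|\operatorname{tr}\big((A^{-1}-B^{-1})H\big)\big|\le\sqrt n\,(e^{d(A,B)}-1)|H|_B. \tag{2.1}$$

### Quoted results

At $z\in\partial\Omega$ we use orthonormal coordinates with $z=0$ and $\Omega\subset\{x_n>0\}$. We set $\ell_z=-a_zx_n$, where $a_z$ is the least number $a$ with $\phi\ge-ax_n$. Comparison with paraboloids on an inscribed and an enclosing ball tangent at $z$ gives $a_z\simeq1$. Hence $\phi$ is Lipschitz, and
$$\phi-\ell_z=a_zx_n\simeq|x|^2\quad\text{on }\partial\Omega.$$
This is the quadratic separation required in (F2) and (F3) below. The book [Le] is a general reference for these facts.

**(F1)** (Caffarelli, see [G]; De Philippis–Figalli [DF].) In $\Omega$, the function $\phi$ is strictly convex, $C^1$ and $W^{2,1}_{loc}$.

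**(F2)** ([LN1]; see also [Le, Chapter 9].) There is a structural $\theta\ge1$ such that $y\in S(x,t)$ implies $S(x,t)\subset S(y,\theta t)$. Moreover $|S(x,t)|\simeq\min\{t,1\}^{n/2}$. Both statements hold for all $x\in\overline\Omega$ and $t>0$.

**(F3)** (Savin's localization theorem [S1].) There is a structural $k\in(0,1)$ such that, for $z\in\partial\Omega$ and $h\le k$, there is a map $T_hx=h^{-1/2}(x-\tau_hx_n)$ with $\tau_h\cdot e_n=0$, $|\tau_h|\le k^{-1}|\log h|$, and
$$T_h\overline\Omega\cap B_k\subset T_hS(z,h)\subset B_{1/k}.$$

**(F4)** (Pogorelov estimates.) Let $U$ be a convex domain, and let $w\in C(\overline U)$ be convex with $\det D^2w=\bar g$, a constant with $\bar g\simeq1$.

* If $B_1\subset U\subset B_n$ and $w=1$ on $\partial U$, then $w$ is smooth in $U$. Its $C^3$ bounds depend only on the structure and the distance to $\partial U$ [Le, Chapter 6].
* Suppose $B_k^+\subset U\subset B_{1/k}^+$, and let $Q(y')\simeq|y'|^2$ be a quadratic form. Suppose $w=Q$ on $\{Q\le1\}\times\{0\}\subset\partial U$ and $w=1$ on the rest of $\partial U$. Then $\|w\|_{C^3(B_c^+)}\le C$ with $c,C$ structural [S1, Theorem 6.4].

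Put $K=2\theta^2$. By (F2), if $S(y,s)$ meets $S=S(x,t)$ and $s\le2t$, then $S(y,s)\subset KS$. So Vitali's lemma holds: every family of sections of bounded height has a countable disjoint subfamily $S_i$ such that the sections $KS_i$ cover its union.

Let $\mathcal M_rF(x)=\sup_{S\ni x}\langle F\rangle_{r,S}$, the supremum being over all sections containing $x$. Vitali's lemma gives, in the usual way,
$$|\{\mathcal M_rF>s\}|\le C_r\,s^{-r}\int_{\{|F|>s/2\}}|F|^r\qquad(r\ge1). \tag{2.2}$$
With (F1), this gives Lebesgue's differentiation theorem along sections.

### Normalized sections

Near $z\in\partial\Omega$ write $\partial\Omega=\{x_n=\gamma(x')\}$. Put $\gamma_h(\xi)=h^{-1}\gamma(h^{1/2}\xi)$ and $Q_z(\xi)=\frac12D^2\gamma(0)\xi\cdot\xi$. Since $\partial\Omega\in C^2$, we have $\gamma_h\to Q_z$ in $C^2_{loc}$ as $h\to0$, uniformly in $z$. The surface $T_h\partial\Omega$ is parametrized by
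$$\xi\mapsto\big(\xi-h^{1/2}\tau_h\gamma_h(\xi),\ h^{1/2}\gamma_h(\xi)\big),$$
and $h^{1/2}|\tau_h|\to0$. Therefore, for each $R$ and all small $h$,
$$T_h\Omega\cap B_R=\{y_n>h^{1/2}\Gamma(y')\}\cap B_R,\qquad \|\Gamma-Q_z\|_{C^2(B'_R)}\to0\ \text{ as }h\to0, \tag{2.3}$$
uniformly in $z$ and $g$. Fix a structural $h_0\le k$ such that, for $h\le h_0$, this representation holds with $R=4$, and $D^2\Gamma\simeq I$ and $h^{1/2}\Gamma\le k/8$ on $B_4'$.

Call $S=S(x,h)$ *admissible* if $h\le h_0$ and one of the following holds.

* *Interior case:* $S\cap\partial\Omega=\emptyset$. We choose an affine map $T$ with $B_1\subset TS\subset B_n$, by John's lemma.
* *Boundary case:* $x\in\partial\Omega$. We take $T=T_h$.

In both cases $TS$ contains a ball of structural radius and $|TS|\simeq1$. By (F2), the function
$$\tilde\phi=h^{-1}(\phi-\ell_x)\circ T^{-1}$$
satisfies $\det D^2\tilde\phi=c_S\,g\circ T^{-1}$ with a constant $c_S\simeq1$.

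**Lemma 2.1.**

*(a) Let $L\ge1$ and $S=S(x,t)$ with $\theta L^2t\le h_0$. There is an admissible $S^*=S(x^*,h)$ with*
$$t\le h\le\theta L^2t,\qquad S\subset L^{-1}S^*,\qquad S^*\subset\theta^2L^2S.$$

*(b) There is a structural $L_0\ge2$ such that every admissible $S^*$ satisfies $\operatorname{dist}\big(T(L_0^{-1}S^*),\partial(TS^*)\big)\ge c$ in the interior case, and $T(L_0^{-1}S^*)\subset B_{k/4}$ in the boundary case.*

*Proof.* (a) If $LS$ does not meet $\partial\Omega$, take $S^*=LS$. Otherwise pick $z\in LS\cap\partial\Omega$ and take $S^*=S(z,\theta L^2t)$. The inclusions follow from (F2).

(b) The interior case follows from Aleksandrov's maximum principle. In the boundary case,
$$T_hT_{h'}^{-1}y=(h'/h)^{1/2}\big(y+(\tau_{h'}-\tau_h)y_n\big).$$
If $h/2\le h'\le h$, then by (F3) this map sends $\frac k2e_n$ into $B_{1/k}$. Hence $|\tau_{h'}-\tau_h|\le C$. Iterating gives $|\tau_{h/L}-\tau_h|\le C(1+\log L)$. Thus $T_h(L^{-1}S^*)$ lies in the ball about $0$ of radius $CL^{-1/2}(1+\log L)$. ∎

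## 3. The Hessian of $\phi$ is nearly constant on small sections

**Lemma 3.1.** *For every $\eta>0$ there is $L\ge1$ such that, for every $\eta'>0$, there is $\varepsilon>0$ with the following property. If $S$ is admissible, has height at most $\varepsilon$, and $\langle g-g_S\rangle_{1,S}\le\varepsilon$, then some positive definite $A$ satisfies*
$$|\{y\in L^{-1}S: d(D^2\phi(y),A)>\eta\}|\le\eta'|S|.$$
*Apart from $\eta$ and $\eta'$, the constants depend only on the structure.*

*Proof.* The number $L$ is fixed below in terms of $\eta$ and the structure. Suppose the claim fails for some $\eta'$. Then there are solutions $\phi_j$ of (1.1), with densities $g_j$, and admissible sections $S_j$ violating the conclusion, whose heights $h_j$ and mean oscillations tend to $0$.

Let $T_j$ be the normalizing maps, $\psi_j=\tilde\phi_j$ and $U_j=T_jS_j$. After passing to a subsequence, all $S_j$ are of the same type, and
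$$\int_{U_j}|\det D^2\psi_j-\bar g|\to0\quad\text{for a constant }\bar g\simeq1.$$

*Interior case.* Extend $\psi_j|_{U_j}$ by $1$. These functions are equicontinuous, by convexity and Aleksandrov's maximum principle. Along a subsequence, $U_j\to U$, $\psi_j\to w$ uniformly, and the centers converge to a point $y_0$ with $\operatorname{dist}(y_0,\partial U)\ge c$. The limit satisfies the first set of hypotheses in (F4).

*Boundary case.* By (F2), the tangent plane of $\psi_j$ at any point of $\{\psi_j<2\}$ is bounded by $2\theta+2$ on that set. The set contains a ball of structural radius, so these planes have bounded slopes.

Let $\bar\psi_j$ be the supremum of these planes. It is a nonnegative convex function on $\mathbb R^n$, Lipschitz uniformly in $j$. By convexity along rays from $0$, we have $\min\{\bar\psi_j,2\}=\min\{\psi_j,2\}$ on $T_j\overline\Omega$. Along a subsequence, $\bar\psi_j\to w$ locally uniformly.

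Put $U=\{w<1\}\cap\{y_n>0\}$ and $y_0=0$. By (2.3), each compact subset of $U$ lies in $U_j$ for large $j$. Hence $\det D^2w=\bar g$ in $U$. From (F3) and $w(0)=0$ we get $B_k^+\subset U\subset B_{1/k}^+$.

On the boundary graph, $\psi_j(y',h_j^{1/2}\Gamma_j(y'))=a_j\Gamma_j(y')$ with $a_j\simeq1$. By (2.3), a subsequence of $a_j\Gamma_j$ converges to a quadratic form $Q\simeq|y'|^2$. So $\min\{w(y',0),2\}=\min\{Q(y'),2\}$, and $w$ satisfies the second set of hypotheses in (F4).

*Conclusion.* In both cases $w\ge0=w(y_0)$, and $\|w\|_{C^3(U\cap B_c(y_0))}\le C$ with structural constants. On this set $D^2w\simeq I$, and so $w\ge c|y-y_0|^2$ there. By convexity, if $L$ is large and $\rho=CL^{-1/2}$, then for all large $j$,
$$T_j(L^{-1}S_j)\subset U':=U\cap B_\rho(y_0)$$
up to a null set. Fix $L$ so large that also $d(D^2w,D^2w(y_0))\le\eta/2$ on $U'$.

The function $w$ is smooth in $U'$. On compact subsets of $U'$ consider
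$$N_j=(D^2w)^{-1/2}D^2\psi_j\,(D^2w)^{-1/2}.$$
Then $\operatorname{tr}N_j\to n$ in the sense of distributions, and $\det N_j\to1$ in $L^1_{loc}$. The functions $\operatorname{tr}N_j-n(\det N_j)^{1/n}$ are nonnegative, so they tend to $0$ in $L^1_{loc}$. By the equality case of the arithmetic–geometric mean inequality, $N_j\to I$ locally in measure. Since $|U'|<\infty$,
$$|\{y\in T_j(L^{-1}S_j): d(D^2\psi_j(y),D^2w(y_0))>\eta\}|\to0.$$
By the invariance of $d$, this contradicts the choice of $S_j$. ∎

**Proposition 3.2.** *Let $P\ge1$ and $0<\delta\le1$. There is $\varepsilon>0$, depending only on $P,\delta$ and the structure, with the following property. If $[g]_{t_0}\le\varepsilon$, there is $t_1\in(0,h_0]$, depending also on $t_0$, such that each section $S$ of height at most $t_1$ has a positive definite matrix $A_S$ with*
$$\langle\beta_S\rangle_{P,S}\le\delta,\qquad\text{where }\beta_S:=e^{2d(D^2\phi,A_S)}-1. \tag{3.1}$$

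*Proof.* Let $\eta>0$ be small and take $L$ from Lemma 3.1. In Lemma 2.1(a) we have $|S^*|\le CL^n|S|$. Apply Lemma 3.1 to $S^*$ with $\eta'=\eta/(CL^n)$. This gives $\varepsilon$ and $t_1$ such that every section $S$ of height at most $Kt_1$ has a matrix $A_S$ with
$$|E_S|\le\eta|S|,\qquad E_S:=\{y\in S:d(D^2\phi(y),A_S)>\eta\}.$$

Let $m(s)$ be the supremum of $|\{y\in S:d(D^2\phi(y),A_S)>s\}|/|S|$ over sections of height at most $t_1$. We claim that, if $\eta$ is below a structural constant,
$$m(s+4\eta)\le\tfrac12m(s)\qquad(s\ge0). \tag{3.2}$$

Fix $S=S(x,t)$ with $t\le t_1$, and put $E=E_{KS}$. Then $|E|\le C\eta|S|$. Some point of $S$ lies outside $E\cup E_S$, so $d(A_S,A_{KS})\le2\eta$.

For $y\in S$, the set $E$ fills at most half of $S(y,t/K)$. So for a.e. $y\in E\cap S$ there is a least $j\ge1$ such that $E$ fills more than half of $S_y=S(y,2^{-j}t/K)$. Then $E$ fills at most half of $2S_y\subset KS\cap KS_y$, while $|E_{KS_y}|<\frac12|2S_y|$. Hence some point of $2S_y$ lies outside $E\cup E_{KS_y}$. It follows that
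$$d(A_{KS_y},A_S)\le4\eta.$$

By Vitali's lemma, choose disjoint $S_i$ among the $S_y$ such that the $KS_i$ cover almost all of $E\cap S$. The $KS_i$ have height at most $t$, and
$$\sum_i|KS_i|\le C\sum_i|S_i|\le 2C|E|\le\tfrac12|S|.$$
A point of $S$ with $d(D^2\phi,A_S)>s+4\eta$ belongs to $E$. So almost every such point lies in some $KS_i$ and satisfies $d(D^2\phi,A_{KS_i})>s$. This proves (3.2).

Thus $m(s)\le2^{1-s/(4\eta)}$, and
$$\langle\beta_S\rangle_{P,S}^P\le\int_0^\infty2^{1-s/(4\eta)}\,\frac{d}{ds}(e^{2s}-1)^P\,ds.$$
The right side tends to $0$ with $\eta$. Choose $\eta$ so that it is at most $\delta^P$. ∎

Put $K_1=\theta^2L_0^2$ and $t_2=t_1/K_1$. Part (b) below recovers the $W^{2,P}$ estimates of Caffarelli [C] and Savin [S2] in our setting.

**Corollary 3.3.** *Assume the conclusion of Proposition 3.2.*

*(a) Let $S$ be admissible of height $h\le t_1$, and let $J$ be the linear part of $T$. Then, with structural constants,*
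$$\tilde A:=h^{-1}J^{-\top}A_SJ^{-1}\simeq I,\qquad \|A_S\|\le Ch^{1-n}.$$

*(b) $\|D^2\phi\|_{L^P(\Omega)}\le C$, where $C$ depends also on $t_1$.*

*Proof.* (a) The convex function $\tilde\phi$ lies between $0$ and $1$ on a ball of structural radius in $TS$. On the concentric ball of half the radius, the integrals of $\Delta\tilde\phi$ and $\beta_S\circ T^{-1}$ are therefore bounded. So there is a point at which both functions are bounded and $\det D^2\tilde\phi\simeq1$. At that point $D^2\tilde\phi\simeq I$ and $d(D^2\tilde\phi,\tilde A)\le C$. Hence $\tilde A\simeq I$.

Since $\Omega$ is bounded, $\|J^{-1}\|\le C$. Also $|\det J|\simeq h^{-n/2}$. Hence $\|J\|\le Ch^{-n/2}$, which gives the bound on $A_S$.

(b) By Vitali's lemma, $\Omega$ is covered by at most $Ct_2^{-n/2}$ sections of height $t_2$. Each lies in an admissible $S^*$ with height in $[t_2,t_1]$. On $S^*$ we have $\|D^2\phi\|\le(1+\beta_{S^*})\|A_{S^*}\|$. Now use (a) and (3.1). ∎

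## 4. Proof of Theorem 2

Suppose first that $\Omega$ is smooth and convex, that $\phi,u\in C^\infty(\overline\Omega)$, that $D^2\phi>0$ on $\overline\Omega$, and that $u=0$ on $\partial\Omega$. Let
$$\dot\Phi=\frac d{ds}\Big|_{s=0}\operatorname{cof}(D^2\phi+sD^2u).$$
The cofactor matrix of a Hessian is divergence free, so $\dot\Phi$ is divergence free. With $M=(D^2\phi)^{-1/2}D^2u\,(D^2\phi)^{-1/2}$,
$$\operatorname{tr}(\dot\Phi D^2u)=\frac{d^2}{ds^2}\Big|_{s=0}\det(D^2\phi+sD^2u)=g\big((\operatorname{tr}M)^2-|M|^2\big)=\frac{f^2}g-g|D^2u|_\phi^2.$$

Let $\nu$ be the outer normal and $\mathrm{II}\ge0$ the second fundamental form of $\partial\Omega$. Write $H_{\tan}$ for the tangential block of a matrix $H$, so that $(\operatorname{cof}H)\nu\cdot\nu=\det H_{\tan}$. On $\partial\Omega$ we have $Du=u_\nu\nu$ and $(D^2u)_{\tan}=u_\nu\mathrm{II}$. The divergence theorem gives
$$\int_\Omega\Big(\frac{f^2}g-g|D^2u|_\phi^2\Big)=\int_{\partial\Omega}u_\nu\,\dot\Phi\nu\cdot\nu=\int_{\partial\Omega}u_\nu^2\,\operatorname{tr}\big(\operatorname{cof}((D^2\phi)_{\tan})\,\mathrm{II}\big)\ge0.$$
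This is (1.6) in the smooth case.

In general, exhaust $\Omega$ by smooth convex domains $\Omega_j\Subset\Omega$. On $\overline{\Omega_j}$ the operator $L_\phi$ is uniformly elliptic with continuous coefficients. Let $u_j\in W^{2,n}\cap W_0^{1,n}(\Omega_j)$ solve $L_\phi u_j=f$. Approximate $\phi$ in $C^2(\overline{\Omega_j})$ and $f$ in $L^n$ by smooth functions. The classical $W^{2,n}$ estimate [GiT, Chapter 9] then shows that $u_j$ satisfies (1.6) on $\Omega_j$.

By the maximum principle, $|u-u_j|\le\sup_{\partial\Omega_j}|u|\to0$. Interior estimates give $u_j\to u$ in $W^{2,n}_{loc}$, and Fatou's lemma gives (1.6).

Since $|D^2u|\le\Delta\phi\,|D^2u|_\phi$, Hölder's inequality yields
$$\|D^2u\|_{L^{2s/(s+2)}}\le\lambda^{-1}\|\Delta\phi\|_{L^s}\|f\|_{L^2}\qquad(s\ge1). \tag{4.1}$$
For the second assertion take $s=1$ and use $\int_\Omega\Delta\phi\le\operatorname{Lip}(\phi)\mathcal H^{n-1}(\partial\Omega)$. Under the hypotheses of the last assertion, $\|D^2\phi\|_{L^s(\Omega)}\le C$ for some $s>1$, with $s,C$ depending only on $n,\lambda,\Lambda,\Omega$. This is the global form of the estimate of [DFS, Sch]; see [S2] and [LN2, §3.5]. For such $s$ we have $2s/(s+2)>2/3$. ∎

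## 5. Freezing the coefficients

Fix $1<p<q$. Let $p_0=\min\{p,3/2\}$, and fix exponents
$$1<r_0<r<q_0<p_0.$$
Fix $P\ge8q$, depending only on $n,p,q$, so large that the finitely many applications of Hölder's inequality in Sections 5 and 6 are valid. We assume the conclusion of Proposition 3.2 with this $P$ and with a number $\delta\le1$ to be chosen later. Until $\delta$ is chosen, constants $C$ depend only on $p,q$ and the structure, and not on $\delta$ or $t_1$.

Let $X=W^{2,p_0}(\Omega)\cap W_0^{1,p_0}(\Omega)$. For $u\in X$, $f=L_\phi u$ and $\sigma\in\{0,1\}$, set
$$F=\|D^2\phi\|^\sigma|D^2u|_\phi,\qquad G=\|D^2\phi\|^\sigma|f|.$$
We have $\|(D^2\phi)^{-1}\|\le\lambda^{-1}\|D^2\phi\|^{n-1}$ and $G\le CF$. So Corollary 3.3(b) gives $F,G\in L^{q_0}(\Omega)$.

**Lemma 5.1.** *Let $S$ be a section of height $t\le t_2$, and put $\mathcal E=\delta\langle F\rangle_{r,K_1S}+\langle G\rangle_{r,K_1S}$. There are $F_1,F_2\ge0$ with $F\le F_1+F_2$ on $S$ and*
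$$\langle F_1\rangle_{1,S}\le C\mathcal E,\qquad \langle F_2\rangle_{2q,S}\le C\mathcal E+C\min\big\{\langle F\rangle_{1,K_1S},\ t^{-2n}\|u\|_{L^1(\Omega)}\big\}.$$

*Proof.* Take $S^*$, of height $h\le t_1$, from Lemma 2.1(a) with $L=L_0$. The sets $S\subset S^*\subset K_1S$ have comparable measures. Let $T$ normalize $S^*$. Write $A=A_{S^*}$ and $\beta=\beta_{S^*}$, and let $\tilde A\simeq I$ be as in Corollary 3.3. Define
$$\tilde u=h^{-1}\|A\|^\sigma\,u\circ T^{-1},\qquad \tilde Lv=\operatorname{tr}(\tilde A^{-1}D^2v).$$
We identify functions on $S^*$ with functions on $TS^*$ through $T$. Then
$$|D^2\tilde u|\simeq\|A\|^\sigma|D^2u|_A,\qquad \tilde L\tilde u=\|A\|^\sigma\operatorname{tr}(A^{-1}D^2u).$$
The ratio $\|A\|/\|D^2\phi\|$ lies between $e^{-d}$ and $e^d$, where $d=d(D^2\phi,A)$. So (2.1) gives
$$F\le C(1+\beta)|D^2\tilde u|,\qquad |D^2\tilde u|\le C(1+\beta)F,\qquad |\tilde L\tilde u|\le C(1+\beta)G+C\beta F. \tag{5.1}$$
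By (3.1) and Hölder's inequality,
$$\|\tilde L\tilde u\|_{L^{r_0}(TS^*)}\le C\mathcal E,\qquad \|D^2\tilde u\|_{L^1(TS^*)}\le C\langle F\rangle_{1,K_1S}+C\mathcal E. \tag{5.2}$$
By Corollary 3.3(a) and (F2),
$$\|\tilde u\|_{L^1(TS^*)}\le Ct^{-2n}\|u\|_{L^1(\Omega)}. \tag{5.3}$$

*Step 1: decomposition.* In the interior case let $D=TS^*$ and $V=B_n$. In the boundary case let $D=T\Omega\cap B_k$, and let $V$ be the image under $y\mapsto y+h^{1/2}\Gamma(y')e_n$ of a fixed smooth domain lying between $B_2^+$ and $B_3^+$. Then $V\cap B_k=D$, and the $C^2$ bounds of $\partial V$ are structural.

By the classical theory [GiT, §§9.5–9.6], there is $w\in W^{2,r_0}\cap W_0^{1,r_0}(V)$ with
$$\tilde Lw=\mathbf 1_D\,\tilde L\tilde u,\qquad \|w\|_{W^{2,r_0}(V)}\le C\mathcal E. \tag{5.4}$$
The function $v=\tilde u-w$ satisfies $\tilde Lv=0$ in $D$. In the boundary case it vanishes on $T\partial\Omega\cap B_k$.

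*Step 2: estimate of $v$.* We claim that
$$\|D^2v\|_{L^{4q}(TS)}\le C\min\big\{\|v\|_{L^1(D)},\ \|D^2v\|_{L^1(D)}\big\}. \tag{5.5}$$
By Lemma 2.1(b), the local $W^{2,4q}$ estimate and the local maximum principle [GiT, Chapter 9] give
$$\|D^2\hat v\|_{L^{4q}(TS)}\le C\big(\|\hat v\|_{L^1(D)}+\|\tilde L\hat v\|_{L^\infty(D)}\big). \tag{5.6}$$
This holds for every $\hat v\in W^{2,r_0}(D)$ which, in the boundary case, vanishes on $T\partial\Omega\cap B_k$. Taking $\hat v=v$ gives the first bound in (5.5).

For the second, let $m=\|D^2v\|_{L^1(D)}$. Poincaré's inequality on the convex set $D$ gives an affine $\ell$ with $\|v-\ell\|_{W^{1,1}(D)}\le Cm$. In the interior case, take $\hat v=v-\ell$.

In the boundary case, let $\ell^*(y')=\ell(y',h^{1/2}\Gamma(y'))$. Since $v$ vanishes on the graph, the trace inequality gives $\|\ell^*\|_{L^1(B'_{k/2})}\le Cm$. Also $D^2\ell^*=\alpha D^2\Gamma$, where $\alpha=h^{1/2}\partial_n\ell$. Fix a nonzero $\zeta\ge0$ in $C_c^\infty(B'_{k/2})$. Since $D^2\Gamma\simeq I$,
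$$|\alpha|\le C\Big|\int\zeta\,\Delta\ell^*\Big|=C\Big|\int\ell^*\Delta\zeta\Big|\le Cm.$$
Thus $|D^2\ell^*|\le Cm$ on $B_k'$. Together with the $L^1$ bound, this gives $|\ell^*|\le Cm$ on $B_k'$. The function $\hat v=v-\ell+\ell^*$ vanishes on the graph, and (5.6) applied to it completes the proof of (5.5).

*Step 3: conclusion.* Put $F_1=C(1+\beta)|D^2w|$ and $F_2=C(1+\beta)|D^2v|$. By (5.1), $F\le F_1+F_2$ on $S$. The stated bounds follow from Hölder's inequality, (3.1) and (5.2)–(5.5). ∎

## 6. Proof of Theorem 1

**Step 1: a good-λ inequality.** Keep the notation of Section 5 and assume $G\in L^q$. Put $t_3=t_2/(KK_1)$ and
$$R=\delta\,\mathcal M_rF+\mathcal M_rG+t_3^{-2n}\|u\|_{L^1(\Omega)}.$$
Lemma 5.1, with the second term of the minimum, gives
$$\langle F\rangle_{1,S(x,t)}\le C_1R(x)\qquad\text{for }t_3\le t\le t_2. \tag{6.1}$$
We claim that, for $N\ge1$, $0<\kappa\le\min\{1,1/C_1\}$ and $s>0$,
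$$|\{F>Ns\}|\le C(\kappa+N^{-2q})\,|\{\mathcal M_rF>s\}|+|\{R>\kappa s\}|. \tag{6.2}$$

Let $E=\{F>Ns\}\cap\{R\le\kappa s\}$. For a.e. $x\in E$, the set of $t\le t_2$ with $\langle F\rangle_{1,S(x,t)}>s$ is nonempty, by Lebesgue differentiation. By (6.1) it is contained in $(0,t_3)$. Choose $t_x$ in this set larger than half its supremum, and let $S_x=S(x,t_x)$. Then
$$S_x\subset\{\mathcal M_rF>s\},\qquad \langle F\rangle_{1,KK_1S_x}\le s.$$
Apply Lemma 5.1 to $KS_x$. There $\mathcal E\le R(x)\le\kappa s$, so $\langle F_1\rangle_{1,KS_x}\le C\kappa s$ and $\langle F_2\rangle_{2q,KS_x}\le Cs$. Chebyshev's inequality gives
$$|\{F>Ns\}\cap KS_x|\le C(\kappa+N^{-2q})|S_x|.$$
Summing over a Vitali subfamily of the $S_x$ proves (6.2).

**Step 2: absorption.** So far we only know that $F\in L^{q_0}$, so we truncate. For $m\ge1$ let $\Psi(s)=\min\{s^q,ms^{q_0}\}$. Then $\int\Psi(F)<\infty$. The function $\Psi(s)/s^{q_0}$ is nondecreasing and $\Psi(s)/s^q$ is nonincreasing. Since $r<q_0$, it follows that
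$$\int_0^{2a}s^{-r}\Psi'(s)\,ds\le Ca^{-r}\Psi(a).$$
With (2.2) and Fubini's theorem this gives $\int\Psi(\mathcal M_rF)\le C\int\Psi(F)$, with $C$ independent of $m$. The same holds for $G$.

Multiply (6.2) by $\Psi'(s)$ and integrate in $s$. Using the two monotonicity properties of $\Psi$, we obtain
$$\int_\Omega\Psi(F)\le C_2N^q\big(N^{-2q}+\kappa+\kappa^{-q}\delta^{q_0}\big)\int_\Omega\Psi(F)+C_2N^q\kappa^{-q}\big(\|G\|_{L^q}^q+t_3^{-2nq}\|u\|_{L^1}^q\big).$$
Choose first $N$ large, then $\kappa$ small, then $\delta$ small, so that the coefficient of $\int\Psi(F)$ on the right is at most $1/2$. These choices depend only on $p,q$ and the structure. Proposition 3.2 now determines $\varepsilon$ and $t_1$. From here on, $C$ may also depend on $t_0$. Absorbing and letting $m\to\infty$ gives
$$\|F\|_{L^q}\le C\big(\|G\|_{L^q}+\|u\|_{L^1}\big). \tag{6.3}$$

**Step 3: the lower order term.** Assume $0\in\Omega$. Let $\phi_j(x)=\vartheta_j^{-2}(\phi*\rho_j)(\vartheta_jx)$, where $\vartheta_j\uparrow1$ and the $\rho_j$ are mollifiers of sufficiently small radius. Then $\phi_j\in C^\infty(\overline\Omega)$ and $D^2\phi_j\to D^2\phi$ in $L^P(\Omega)$. By the concavity of $\det^{1/n}$, we have $\det D^2\phi_j\ge\lambda$.

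Let $v_j$ solve $L_{\phi_j}v_j=\operatorname{sign}u$ with zero boundary values. It belongs to $W^{2,s}(\Omega)$ for all $s<\infty$, and $|v_j|\le C$ by the ABP estimate. The operator $L_{\phi_j}$ is symmetric, because its coefficient matrix is divergence free. Hence
$$\|u\|_{L^1}=\int_\Omega v_j\,L_{\phi_j}u\le C\|L_{\phi_j}u\|_{L^1}\longrightarrow C\|f\|_{L^1}.$$
This proves uniqueness in $X$, and hence in $W^{2,p}\cap W^{1,p}_0$.

Since $\|D^2\phi\|\ge\lambda^{1/n}$, we have $|f|\le CG$, and (6.3) becomes $\|F\|_{L^q}\le C\|G\|_{L^q}$. For $\sigma=0$ this is (1.4). For $\sigma=1$ it implies (1.5), because $|D^2u|\le\|D^2\phi\|\,|D^2u|_\phi$. This last inequality, together with (1.4), Corollary 3.3(b), and the inequalities of Hölder and Poincaré, also gives
$$\|u\|_{W^{2,p}}\le C\|f\|_{L^q}. \tag{6.4}$$
These estimates hold for every $u\in X$ with $L_\phi u\in L^q$.

**Step 4: existence.** Let $f\in C_c^\infty(\Omega)$, and let $\Omega_j\uparrow\Omega$ be smooth convex domains. Let $u_j\in C^\infty(\overline{\Omega_j})$ solve $L_{\phi_j}u_j=f$ with $u_j=0$ on $\partial\Omega_j$. By (4.1) with $s=6$, the norms $\|D^2u_j\|_{L^{3/2}(\Omega_j)}$ are bounded. Since $\int_{\Omega_j}Du_j=0$, Poincaré's inequality shows that the extensions of $u_j$ by zero are bounded in $W_0^{1,3/2}(\Omega)$.

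A weak limit $u$ belongs to $W^{2,3/2}\cap W_0^{1,3/2}(\Omega)\subset X$. It solves $L_\phi u=f$, because $\operatorname{cof}D^2\phi_j\to\Phi$ in $L^3$. By Step 3 it satisfies (6.4). By density, every $f\in L^q$ has a solution in $W^{2,p}\cap W_0^{1,p}\subset X$, and Step 3 applies to it.

**Step 5: boundary data.** Let $\varphi\in W^{2,q}$ and $q'=(p+q)/2$. By Corollary 3.3(b), $\|L_\phi\varphi\|_{L^{q'}}\le C\|\varphi\|_{W^{2,q}}$. Apply the zero boundary case with exponents $(p,q')$ to $f-L_\phi\varphi$, decreasing $\varepsilon$ if necessary, and add $\varphi$. This gives (1.3). ∎

## 7. Optimality of the endpoint estimate

**Proposition 7.1.** *Let $\phi$ solve (1.1), and let $\omega\ge0$ satisfy $\omega\Phi\in L^q_{loc}$. If $\|D^2u\|_{L^q}\le\|\omega L_\phi u\|_{L^q}$ for all $u\in C_c^\infty(\Omega)$, then $\omega\ge\Lambda^{-1}\|D^2\phi\|$ a.e.*

*Proof.* Take $u=j^{-2}\zeta(x)\cos(j\xi\cdot x)$ with $\zeta\in C_c^\infty(\Omega)$ and $|\xi|=1$. Letting $j\to\infty$ gives
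$$\int|\zeta|^q\le\int|\zeta|^q(\omega\,\Phi\xi\cdot\xi)^q.$$
So almost everywhere $\omega\,\Phi\xi\cdot\xi\ge1$ for a countable dense set of $\xi$. The least eigenvalue of $\Phi$ is $g/\|D^2\phi\|$, and the claim follows. ∎

Together with (1.5), this shows that, in the setting of Theorem 1 with $\varphi=0$, estimate (1.3) holds with $p=q$ if and only if $D^2\phi$ is bounded.

It is well known that continuity of $g$ does not imply this. For an example, take a smooth function $b$ with $b=0$ on $(-\infty,1]$ and $b(s)\to\infty$ as $s\to\infty$. Require that $|b'|+|b''|$ be uniformly small and tend to $0$ at infinity. Define $\psi(0)=0$, and $\psi=t$ on the ellipsoid
$$e^{b(-\log t)}x_1^2+e^{-b(-\log t)}x_2^2+x_3^2+\dots+x_n^2=2t.$$
These ellipsoids are nested. With $J=\operatorname{diag}(e^{b/2},e^{-b/2},1,\dots,1)$, implicit differentiation gives
$$D^2\psi=J\big(I+O(|b'|+|b''|)\big)J,$$
where $b,b',b''$ are evaluated at $-\log t$. So $\phi=\psi-\frac12$ solves (1.1) in $B_1$ with $g$ continuous and close to $1$, and $D^2\phi$ is unbounded.

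## 8. Proof of Theorem 3

Fix $p>2/3$ and put
$$b=\frac{3p}2>1,\qquad a=\frac{b-1}2,\qquad \mu=\sqrt{\frac{(b-1)(b+2)}8},\qquad \Lambda=e^{\pi/\mu}.$$
Let $\mathcal U$ be the open set of pairs $(A,H)$ of symmetric $n\times n$ matrices with
$$A>0,\qquad \Lambda^{-1}<\det A<\Lambda,\qquad |\operatorname{tr}((\operatorname{cof}A)H)|<1.$$
Call $\psi=(\psi_1,\psi_2)\in C_c^\infty(B_1;\mathbb R^2)$ a *competitor* for $X=(A,H)\in\mathcal U$ if $X+D^2\psi:=(A+D^2\psi_1,H+D^2\psi_2)$ takes values in $\mathcal U$. Define
$$\mathcal B(X)=\sup_{\psi}\frac1{|B_1|}\int_{B_1}|H+D^2\psi_2|^p\ \in\ [\,|H|^p,\infty],$$
where the supremum is over competitors. We shall show that $\mathcal B$ is infinite at some point.

**Step 1: lamination.** *If $Y=(c_1\,\xi\otimes\xi,\ c_2\,\xi\otimes\xi)$ with $\xi\ne0$, and the segment $[X-Y,X+Y]$ lies in $\mathcal U$, then*
$$\mathcal B(X)\ge\tfrac12\mathcal B(X+Y)+\tfrac12\mathcal B(X-Y). \tag{8.1}$$

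Let $\eta>0$. Take a smooth $1$-periodic $\chi$ with $|\chi''|\le1$ such that $\chi''=1$ and $\chi''=-1$ on intervals of length $\frac12-\eta$ each. Take $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1-\eta}$. For $\psi=(c_1,c_2)\,j^{-2}\zeta(x)\chi(j\xi\cdot x)$,
$$D^2\psi=\zeta(x)\chi''(j\xi\cdot x)\,Y+O(1/j).$$
For large $j$, this $\psi$ is a competitor for $X$. Moreover $X+D^2\psi=X\pm Y$ on open sets $O_\pm$ of measure at least $(\frac12-C\eta)|B_1|$.

Fill all but a fraction $\eta$ of $O_\pm$ with finitely many disjoint balls $B_{r_i}(x_i)$. In each, add $r_i^2\psi^\pm((x-x_i)/r_i)$, where $\psi^\pm$ is any competitor for $X\pm Y$. The result is a competitor for $X$. Letting $\eta\to0$ and taking suprema over $\psi^\pm$ gives (8.1).

**Step 2: three special directions.** Let $\Sigma$ be the set of pairs of symmetric $2\times2$ matrices with
$$A>0,\qquad \Lambda^{-1}<\det A<\Lambda,\qquad \operatorname{tr}(A^{-1}H)=0,\qquad H\ne0.$$
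We regard $\Sigma$ as a subset of $\mathcal U$ through $(A,H)\mapsto(A\oplus I_{n-2},H\oplus0)$.

Fix $X=(A,H)\in\Sigma$. The matrix $M=A^{-1/2}HA^{-1/2}$ has eigenvalues $\pm m_0$ with $m_0>0$. Let $\alpha_1$ be the polar angle of $A^{1/2}e_1$, and $\alpha_2$ that of an eigenvector of $M$ for $m_0$. For $v=(\cos\alpha,\sin\alpha)$ set
$$\xi=A^{1/2}v,\qquad m=Mv\cdot v=m_0\cos2(\alpha-\alpha_2),$$
$$X_s=(A_s,H_s)=(A+s\,\xi\otimes\xi,\ H+sm\,\xi\otimes\xi),\qquad |s|<1.$$
In the basis $(v,v^\perp)$,
$$A^{-1/2}A_sA^{-1/2}=\begin{pmatrix}1+s&0\\0&1\end{pmatrix},\qquad A^{-1/2}H_sA^{-1/2}=\begin{pmatrix}(1+s)m&m'\\m'&-m\end{pmatrix},$$
where $m^2+m'^2=m_0^2$. Also $\xi_1^2=A_{11}\cos^2(\alpha-\alpha_1)$. Therefore $\operatorname{tr}(A_s^{-1}H_s)=0$ and
$$\begin{aligned}
\det A_s&=(1+s)\det A,\\
(A_s)_{11}&=\big(1+s\cos^2(\alpha-\alpha_1)\big)A_{11},\\
\det H_s&=\big(1+s\cos^22(\alpha-\alpha_2)\big)\det H.
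\end{aligned}$$

Choose $\alpha=(\alpha_1+2\alpha_2+i\pi)/3$ for $i=0,1,2$, and call the resulting paths $X_s^i$. Then $2(\alpha-\alpha_2)=i\pi-(\alpha-\alpha_1)$, so the two squared cosines have a common value $\kappa_i$. The three angles are spaced by $\pi/3$, so
$$\frac13\sum_i\kappa_i=\frac12,\qquad \frac13\sum_i\kappa_i^2=\frac38. \tag{8.2}$$
The positive quantity $Z(X)=A_{11}\sqrt{-\det H}$ satisfies
$$Z(X_s^i)^p=(1+\kappa_is)^b\,Z(X)^p.$$

**Step 3: a quantity that grows under lamination.** Let $\Theta(y)=\cos(\mu y)+\frac12$, and define on $\Sigma$
$$W(X)=Z(X)^p(\det A)^{-a}\,\Theta(\log\det A).$$
Suppose $W(X)>0$, and put $y=\log\det A$. Since $|\mu y|<\pi$ on $\Sigma$, this means $|\mu y|<2\pi/3$. So $X_s^i\in\Sigma$ whenever $|s|$ is below a constant depending only on $p$. We have
$$\frac13\sum_iW(X^i_s)=Z(X)^p(\det A)^{-a}\,\Xi(s),$$
where
$$\Xi(s)=\frac13\sum_i(1+\kappa_is)^b(1+s)^{-a}\,\Theta\big(y+\log(1+s)\big).$$
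Using (8.2) and $b=2a+1$, with $\Theta$ and its derivatives evaluated at $y$,
$$\begin{aligned}
\Xi''(0)&=\tfrac38b(b-1)\Theta+b(\Theta'-a\Theta)+\Theta''-(2a+1)\Theta'+a(a+1)\Theta\\
&=\Theta''+\big(\tfrac38b(b-1)-a^2\big)\Theta=\Theta''+\mu^2\Theta=\tfrac12\mu^2.
\end{aligned}$$
The third derivative of $\Xi$ is bounded for $|s|\le\frac12$, uniformly in $y$ and the $\kappa_i$. Also $0<\Xi(0)\le\frac32$. By Taylor's formula there are $s_0,c_0>0$, depending only on $p$, such that
$$\frac16\sum_{i,\pm}W(X^i_{\pm s_0})\ge(1+c_0)W(X)\qquad\text{whenever }W(X)>0. \tag{8.3}$$

**Step 4: $\mathcal B$ is infinite.** First, $\mathcal B\ge cW$ on $\Sigma$ for some $c=c(p)>0$. This is trivial where $W\le0$. Where $W>0$, choose $i$ with $\kappa_i\ge\frac12$. Along $X^i_s$ we have $(H_s)_{11}=H_{11}+sm\xi_1^2$, and
$$|m|\xi_1^2=\kappa_i^{3/2}m_0A_{11}=\kappa_i^{3/2}(\det A)^{-1/2}Z(X).$$
So $|H_s|\ge cZ(X)$ for one of $s=\pm s_0$. By (8.1), $\mathcal B(X)\ge cZ(X)^p\ge c'W(X)$.

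Next suppose $\mathcal B\ge\tau W$ on $\Sigma$ for some $\tau>0$. Where $W>0$, (8.1) and (8.3) give
$$\mathcal B(X)\ge\frac16\sum_{i,\pm}\mathcal B(X^i_{\pm s_0})\ge(1+c_0)\tau W(X).$$
Thus $\mathcal B\ge(1+c_0)\tau W$ on all of $\Sigma$. Iterating shows that $\mathcal B=\infty$ wherever $W>0$. In particular $\mathcal B(I,H_0)=\infty$ for $H_0=\operatorname{diag}(1,-1,0,\dots,0)$.

**Step 5: gluing.** Choose disjoint balls $B_{2r_j}(x_j)\Subset B_1$ converging to a point of $\partial B_1$. Choose competitors $\psi^j$ for $(I,H_0)$ with
$$\int_{B_1}|H_0+D^2\psi_2^j|^p\ge j^pr_j^{-n}.$$
Let $v_0\in C_c^\infty(B_2)$ equal $\frac12H_0x\cdot x$ on $B_1$. Define
$$\phi(x)=\frac{|x|^2-1}2+\sum_jr_j^2\,\psi_1^j\Big(\frac{x-x_j}{r_j}\Big),\qquad u(x)=\sum_j\frac{r_j^2}j\,(v_0+\psi_2^j)\Big(\frac{x-x_j}{r_j}\Big).$$
Both functions are smooth in $B_1$. By the definition of $\mathcal U$, we have $D^2\phi>0$ and $\Lambda^{-1}<\det D^2\phi<\Lambda$. Also $|L_\phi u|\le C/j$ on $B_{2r_j}(x_j)$ and $L_\phi u=0$ elsewhere, so $L_\phi u\in C(\overline{B_1})$.

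The function $|x|^2/2+\psi_1^j$ is convex and equals $|x|^2/2$ outside $B_1$. Hence $|\psi_1^j|\le C$. The ABP estimate gives $|u|\le Cr_j^2/j$ on $B_{2r_j}(x_j)$. So $\phi$ and $u$ extend continuously by zero to $\partial B_1$.

Finally, each ball $B_{r_j}(x_j)$ contributes at least $1$ to $\int_{B_1}|D^2u|^p$, so this integral is infinite. ∎

The building blocks are compactly supported. Hence interior a priori $W^{2,p}$ estimates also fail for $p>2/3$ when $\Lambda/\lambda$ is large.

## References

[AFS] K. Astala, D. Faraco, L. Székelyhidi Jr., Convex integration and the $L^p$ theory of elliptic equations, *Ann. Sc. Norm. Super. Pisa* 7 (2008).

[BDGP] A. Kh. Balci, L. Diening, R. Giova, A. Passarelli di Napoli, Elliptic equations with degenerate weights, *SIAM J. Math. Anal.* 54 (2022).

[C] L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge–Ampère equation, *Ann. of Math.* 131 (1990).

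[CP] L. A. Caffarelli, I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, *Comm. Pure Appl. Math.* 51 (1998).

[CFM] S. Conti, D. Faraco, F. Maggi, A new approach to counterexamples to $L^1$ estimates, *Arch. Ration. Mech. Anal.* 175 (2005).

[Cu] G. Cui, Gradient potential estimates for linearized Monge–Ampère equations, arXiv:2606.28910.

[DF] G. De Philippis, A. Figalli, $W^{2,1}$ regularity for solutions of the Monge–Ampère equation, *Invent. Math.* 192 (2013).

[DFS] G. De Philippis, A. Figalli, O. Savin, A note on interior $W^{2,1+\varepsilon}$ estimates for the Monge–Ampère equation, *Math. Ann.* 357 (2013).

[GiT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[G] C. E. Gutiérrez, *The Monge–Ampère Equation*, Birkhäuser, 2001.

[GN] C. E. Gutiérrez, T. Nguyen, Interior second derivative estimates for solutions to the linearized Monge–Ampère equation, *Trans. Amer. Math. Soc.* 367 (2015).

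[GT] C. E. Gutiérrez, F. Tournier, $W^{2,p}$-estimates for the linearized Monge–Ampère equation, *Trans. Amer. Math. Soc.* 358 (2006).

[KM] A. V. Kolesnikov, E. Milman, Local $L^p$-Brunn–Minkowski inequalities for $p<1$, *Mem. Amer. Math. Soc.* 277 (2022).

[Le] N. Q. Le, *Analysis of Monge–Ampère Equations*, Grad. Stud. Math. 240, AMS, 2024.

[LN1] N. Q. Le, T. Nguyen, Geometric properties of boundary sections of solutions to the Monge–Ampère equation and applications, *J. Funct. Anal.* 264 (2013).

[LN2] N. Q. Le, T. Nguyen, Global $W^{2,p}$ estimates for solutions to the linearized Monge–Ampère equations, *Math. Ann.* 358 (2014); arXiv:1209.1998.

[LN3] N. Q. Le, T. Nguyen, Global $W^{1,p}$ estimates for solutions to the linearized Monge–Ampère equations, *J. Geom. Anal.* 27 (2017).

[LST] N. Q. Le, Q. Sun, H. V. Tran, Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three, arXiv:2608.13380.

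[S1] O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge–Ampère equation, *J. Amer. Math. Soc.* 26 (2013).

[S2] O. Savin, Global $W^{2,p}$ estimates for the Monge–Ampère equation, *Proc. Amer. Math. Soc.* 141 (2013).

[Sch] T. Schmidt, $W^{2,1+\varepsilon}$ estimates for the Monge–Ampère equation, *Adv. Math.* 240 (2013).

[St] J.-O. Strömberg, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, *Indiana Univ. Math. J.* 28 (1979).

[Ta] G. Talenti, Sopra una classe di equazioni ellittiche a coefficienti misurabili, *Ann. Mat. Pura Appl.* 69 (1965).

[TZ] L. Tang, Q. Zhang, Global $W^{2,p}$ regularity on the linearized Monge–Ampère equation with VMO type coefficients, arXiv:1810.04503.

[WZ] L. Wang, B. Zhou, Interior $C^{1,\alpha}$ estimates for the linearized Monge–Ampère equation in two dimensions, arXiv:2608.22180.
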